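# Luminosity of the central singularity in spherical dust collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the light curve of a transparent, self-luminous dust cloud that collapses to a globally naked singularity. The cloud need not be marginally bound, and all null geodesics are included. On both sides of the Cauchy horizon $u=u_0$, the divergent part of the luminosity at infinity reduces to one explicit integral. For generic smooth data and emissivity $\kappa\rho^k$, the luminosity is unbounded exactly when $k\ge7/4$, and the energy received is finite exactly when $k<11/5$. For two-body emission, $k=2$, the luminosity grows as $|u-u_0|^{-1/2}$, with an additional logarithm after the horizon. When the singularity is covered, the luminosity is bounded. The infinite redshift of the singular geodesics therefore does not make the singular region dark.

## 1 Introduction

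A cloud that collapses without limit ends in a singularity, and its initial data decide whether that singularity is hidden. In the Tolman–Bondi–Lemaître (TBL) dust model it can be visible from infinity [1]. One then wants to know whether a distant observer receives a signal that distinguishes this outcome from a black hole.

Deshingkar, Joshi and Dwivedi [2] studied this question through the non-radial geodesics that leave the singularity, whose existence was also shown by Mena and Nolan [3]. They found that these rays are infinitely redshifted, so that a point source at the singularity sends no energy along them. Only the Cauchy horizon has finite redshift [1,4]. The argument was later extended to other matter models [5]. Subsequent work has examined the apparent size of the singularity [6], its shadow against an external source [7], and the photon surfaces around it [8].

A vanishing point-source luminosity does not determine the energy that leaves the singular region. The matter around the singularity also radiates, and its density diverges along with the redshift. Kong, Malafarina and Bambi [9] computed light curves for such emission numerically, including the case of emissivity proportional to $\rho^2$. They found no qualitative difference between a naked singularity and a black hole.

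We solve this problem analytically and reach the opposite conclusion. For generic smooth data and emissivity $\kappa\rho^2$, the luminosity at retarded time $u_0\pm x$ behaves, as $x\downarrow0$, like

$$
L(u_0-x)\sim\frac{3\kappa\alpha g_0^{3/2}}{4(7+\sqrt{21})}\,x^{-1/2},\qquad
L(u_0+x)\sim\frac{3\kappa\alpha g_0^{3/2}}{32\pi}\,x^{-1/2}\ln\frac1x . \tag{1}
$$

Here $g_0$ is the frequency ratio along the Cauchy horizon, and $\alpha t^{3/2}$ is the mass that has reached the singularity a time $t$ after it forms. Equation (1) follows from a general formula, which also gives a necessary and sufficient condition for the escaping energy to be finite. We show in addition that the numerical example of [9] is only locally naked.

Several ingredients are known. The core has a Newtonian scaling form [10]. The limiting ray equations and their two critical points appear in [7]. The escape-cone calculation is familiar from stationary accretion [11]. Bursts have been found for annihilating dust with other profiles [12], and for quantum emission before the Cauchy horizon [13]. The new step is uniform control of all rays on both sides of that horizon, including those that circle the centre arbitrarily often.

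Section 2 describes the model near the singularity, and Section 3 analyses the non-radial geodesics. The luminosity is derived in Section 4, and Section 5 contains the conclusions.

## 2 The TBL model near the central singularity

In comoving coordinates, with $G=c=1$, the solution is

$$
d\ell^2=-dt^2+\frac{R'^2}{\Gamma^2}dr^2+R^2d\Omega^2,\qquad
v^2=\frac{2m}{R}+f,\qquad 4\pi\rho=\frac{m'}{R^2R'} . \tag{2}
$$

Here $v=-\dot R$, $\Gamma=\sqrt{1+f}$, and $m$ and $f$ depend only on $r$. The mass function of [2] is $F=2m$. The shell $r$ becomes singular at $t=t_s(r)$. Outside $r=r_b$ the metric is Schwarzschild with mass $m_b$. We make three assumptions.

**(H1)** The functions $m$ and $f>-1$ are smooth on $(0,r_b]$, and $m'\ge0$. As $r\to0$, $m'\sim3m_0r^2$ with $m_0>0$, $f=O(r^2)$ and $f'=O(r)$. On the initial slice $t=t_i$ we have $R=r$. In the regular region $t_i\le t<t_s(r)$ we have $v\ge0$ and $R'>0$, and $\rho$ is bounded on compact sets.

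**(H2)** The origin of time is fixed by $t_s(0)=0$, and $t_s'\sim nt_nr^{n-1}$ with $t_n>0$ and $0<n<3$.

**(H3)** The Cauchy horizon leaves the cloud at a radius $R>2m_b$.

Generic smooth data have $n=2$. The cases $n=1,2$ are those called $n<3$ in [2]. Assumption (H3) is global nakedness. It holds for small $r_b$, as the proof of Lemma 1 shows.

Set

$$
\beta=\frac n3,\qquad p=\frac{3\beta}{1+2\beta},\qquad
M(t)=m_0(t/t_n)^{1/\beta}\ \ (t>0),\qquad M(t)=0\ \ (t\le0).
$$

Then $\beta<p<1$ and $m\sim M(t_s)$. Throughout, $c$ and $C$ are positive constants, and $\asymp$ means equality up to such constants. Unless stated otherwise, $\sim$ and $o(1)$ refer to the approach to the singular point $t=R=0$.

The time left to a shell is

$$
s=t_s-t=\int_0^R(2m/x+f)^{-1/2}\,dx . \tag{3}
$$

The integrand is at least $cx^{1/2}r^{-3/2}$, so $(R/r)^{3/2}\le Cs\to0$. The terms containing $f$ and $f'$ in (3) and in its $r$-derivative are relative corrections of order $R/r$. Hence

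$$
R^3\sim\tfrac92ms^2,\qquad v\sim\sqrt{\frac{2m}R}\sim\frac{2R}{3s},\qquad
R'\sim v\Big(t_s'+\frac{m's}{2m}\Big)\sim\frac{vm'}{2m}(s+2\beta t_s). \tag{4}
$$

We use these relations to define a reference density. Given $(t,R)$, let $\sigma>\max(t,0)$ solve the first equation below, and put

$$
R^3=\tfrac92M(\sigma)(\sigma-t)^2,\qquad D=\sigma-t+2\beta\sigma,\qquad
\rho_0(t,R)=\frac1{6\pi(\sigma-t)D}. \tag{5}
$$

Differentiation gives $d\ln(\sigma-t)=(3\beta\sigma\,d\ln R-dt)/D$. Treating the cases $\sigma\le2|t|$ and $\sigma>2|t|$ separately, we find

$$
D\asymp|t|+R^p,\qquad |d\ln\rho_0|\le C\big(|d\ln R|+|dt|/D\big). \tag{6}
$$

By (2), (4) and (6),

$$
\rho\sim\rho_0,\qquad 4\pi R^2\rho\sim vR/D=O(vR^{1-p}). \tag{7}
$$

If $\sigma>2t$, then (5) gives $\sigma\le CR^p$. Therefore

$$
cM(t)\le m\le C\big(M(t)+R^{p/\beta}\big), \tag{8}
$$

and $m\sim M(t)$ when $R=O(M(t))$.

From $t=t_i$ onward the dust emits a power $J(\rho)\ge0$ per unit proper volume, isotropically in its rest frame. We assume that $J$ is continuous, and that for large $\rho$ it is positive with $d\ln J/d\ln\rho$ bounded. The radiation is a test field and is not absorbed. Writing $J_t(R)=J(\rho_0(t,R))$, we have near the singular point

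$$
J(\rho)\sim J_t(R),\qquad |d\ln J_t(R)|\le C\big(|d\ln R|+|dt|/D\big). \tag{9}
$$

## 3 Non-radial geodesics near the Cauchy horizon

### 3.1 The geodesic equations

Label an escaping ray by its retarded arrival time $u$ and its impact parameter $b$. The Schwarzschild potential shows that $b\le\max(\sqrt3\,r_b,3\sqrt3\,m_b)$ for every such ray that meets the cloud. Every point of an escaping ray is untrapped, $v<\Gamma$, by the Raychaudhuri equation for the outgoing radial ray through that point.

Let $g$ be the ratio of the frequency at infinity to the frequency measured by the dust. Let $\mu$ be the cosine of the angle between the ray and the outward direction in the dust frame. The geodesic equations are

$$
\begin{gathered}
R\sqrt{1-\mu^2}=bg,\qquad \frac{dR}{dt}=\Gamma\mu-v,\qquad
\frac{d\ln g}{dt}=-(1-\mu^2)\frac vR-\mu^2\frac{v'}{R'},\\
\frac{d\mu}{dt}=(1-\mu^2)\Big(\frac\Gamma R-\frac{\mu v}R+\frac{\mu v'}{R'}\Big).
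\end{gathered}\tag{10}
$$

The Kodama energy $E=(\Gamma-v\mu)/g$ is constant in vacuum and equals $1$ at infinity. Using $vv'=m'/R-mR'/R^2+f'/2$, we obtain

$$
\frac{d\ln E}{dt}=-\frac{4\pi R\rho\,\mu}{\Gamma-v\mu}\le\frac{4\pi R\rho}{\Gamma}. \tag{11}
$$

Thus, on a stretch of ray that meets the cloud only in a compact regular set, $g$ is at most $C$ divided by the value of $E$ at the future end.

We trace rays backward with the clock $dN=-dt/R$. By (4), $R/R'=O(r)$ and $v\ge cr$. With (7), this gives $Rv'/R'=-v/2+o(1)$. Hence, uniformly in the untrapped region,

$$
\begin{aligned}
\frac{dv}{dN}&=\frac v2(\mu-v)+o(1),&
\frac{d\mu}{dN}&=(1-\mu^2)\big(\tfrac32v\mu-1+o(1)\big),\\
\frac{d\ln g}{dN}&=v\big(1-\tfrac32\mu^2\big)+o(1),&
\frac{d\ln R}{dN}&=v-\mu+o(1).
\end{aligned}\tag{12}
$$

Without the error terms, these are the equations of Schwarzschild rays in a frame falling from rest at infinity.

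### 3.2 Arrival times

Let $U$ be the arrival time of the outgoing radial ray through a point, and let $E_U$ be the value of $E$ on that ray. Its wave covector is $-dU$, so

$$
dU=\frac{E_U}\Gamma\Big(dt-\frac{dR}{\Gamma-v}\Big),\qquad
\frac{dU}{dt}=\frac{E_U(1-\mu)}{\Gamma-v}\quad\text{along any ray}. \tag{13}
$$

In particular, $U\le u$ on a ray arriving at time $u$.

**Lemma 1.** *There are constants $u_0$ and $0<g_0<\infty$ such that, in the region $R\ge8m$,*

$$
g_0E_U=1+o(1),\qquad g_0(U-u_0)=(1+o(1))\,t+O(R). \tag{14}
$$

*Proof.* In this region $v<0.6$. By (12), an outgoing radial ray followed forward cannot cross $v=0.6$ near the singular point. So $dR/dt>1/3$. By (7) and (11), $E$ changes by a factor $1+O(\delta^{1-p})$ before the ray reaches a small radius $R=\delta$.

The time $t_\delta$ at which it reaches that radius obeys the first formula in (13), with $E_U$ replaced by a bounded factor. Join the starting point to the singular point by moving at fixed $R$ to $t=0$, and then along $t=0$. This path stays in $R\ge8m$, by (8) and because $m$ increases with $t$ at fixed $R$. Hence $t_\delta$ has a limit at the singular point.

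The rays therefore converge to a single ray. It is the limit of the rays from the regular centre, so it is the Cauchy horizon. By (H3), it and its neighbours escape. Let $u_0$ be its arrival time. Along it, $\ln E$ varies by $O(\delta^{1-p})$ in $R\le\delta$, so $E$ has a limit $1/g_0$.

Letting the starting point tend to the singular point, and then letting $\delta\to0$, proves the first formula. Integrating (13) along the path above proves the second. ∎

From now on we write

$$
\tau=g_0(u-u_0),\qquad M=M(\tau),\qquad B=g_0b .
$$

**Lemma 2.** *Fix $b_1>0$. For small $|\tau|$, the rays with $b\ge b_1$ meet the cloud only in a fixed compact regular set.*

*Proof.* The radial ray $U=u$ tends to the Cauchy horizon as $u\to u_0$. So, outside any fixed neighbourhood of the singular point, the part of the cloud with $U\le u$ lies in a compact regular set for small $|\tau|$.

It remains to exclude such a neighbourhood. Since $U$ increases with $t$ at fixed $R$, Lemma 1 gives $U(q)\ge u_0-o(1)$ at any visible point $q$ near the singular point. On the final outgoing leg of a ray in the exterior, $dU/dR\ge b^2/(2R^2)$. A ray through $q$ therefore has $b^2\le2r_b(u-U(q))$. This is less than $b_1^2$ if the neighbourhood and $|\tau|$ are small enough. ∎

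### 3.3 Rays in the weak field

Given a small $\epsilon>0$, choose $K$ large, then $\delta$ small, then $b_1$ small, and finally $|\tau|$ small.

A ray with $b\le b_1$, traced backward, follows the Cauchy horizon closely down to $R=\delta$. There $0<t<4\delta$, $\mu$ is close to $1$, and $g_0E=1+O(\epsilon)$. Also $u-U\le b$ there, because (10) and (13) make this difference $O(b^2)$ for fixed $\delta$. We follow the ray on to $t=-\delta$, or for as long as it exists. It stays in $R\le20\delta$, so the local estimates apply.

**Lemma 3.** *Put $\mu=\tanh\zeta$. As long as the ray remains in $R\ge KM$,*

$$
\frac g{g_0},\qquad \frac R{B\cosh\zeta},\qquad -\frac{d\zeta}{dN},\qquad
\frac{J(\rho)}{J_\tau(B\cosh\zeta)}\qquad\text{are all }1+O(\epsilon). \tag{15}
$$

*Proof.* While $R\ge8m$, the inequality $U\le u$ and (14) give $t\le2\max(\tau,0)+CR$. By (8),

$$
m/R\le C/K+C\delta^{p/\beta-1}\le\epsilon^2 .
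$$

So $R\ge8m$ persists by continuity, and $v=O(\epsilon)$. Equations (12) become

$$
d\zeta/dN=-1+O(\epsilon),\qquad d\ln R/dN=-\tanh\zeta+O(\epsilon).
$$

Thus $R$ decreases exponentially in $N$ for $\zeta>1$ and increases exponentially for $\zeta<-1$. It follows that $\int R^{1-p}dN=O(\delta^{1-p})$. By (7) and (11), $E$ is constant up to a factor $1+O(\epsilon)$. This gives the estimate for $g$, and (10) gives the one for $R$.

By (13), $|dU/dN|\le CR(1-\mu)\le Cbe^{-\zeta}$. Hence $u-U\le Cb(1+e^{-\zeta})\le CR$, and (14) yields

$$
t=(1+o(1))\tau+O(R).
$$

Since $p<1$, we have $|t-\tau|=o(D)$. The last estimate now follows from (9). ∎

If $B\ge2KM$, the ray never reaches $R=KM$, and the lemma covers it entirely. This includes all the rays under consideration when $\tau<0$.

### 3.4 Rays in the strong field

Now let $\tau>0$ and $Z=B/M\le2K$. We keep $K$ fixed, allow constants to depend on it, and let $\tau\to0$. Put $N=0$ where the ray first reaches $R=10KM$.

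At that point $g_0E$, $t/\tau$ and $m/M$ tend to $1$, uniformly in $Z$. This follows from the proof of Lemma 3, in which $\delta$ can be taken arbitrarily small. By continuous dependence in (12), the functions $v$, $\mu$, $R/M$ and $g/g_0$ converge on bounded $N$-intervals to their values on the Schwarzschild ray of mass $M$ and impact parameter $B$. On such intervals $J(\rho)/J_\tau(R)\to1$.

On any initial stretch $N\ge0$ where $v\ge c$, equation (8) gives $t>0$ and $R\asymp M(t)$. Thus $|d\ln t/dN|=R/t\le\eta$, where $\eta=CM/\tau\to0$. With (9), we obtain

$$
t\ge\tfrac12\tau e^{-\eta N},\qquad RJ(\rho)\le Ce^{C\eta N}MJ_\tau(M). \tag{16}
$$

A ray that lingers near the centre therefore reaches ever brighter matter. The next lemma shows that such rays are exponentially rare or exponentially redshifted.

**Lemma 4.** *For small $\tau$, each ray has a number $T\in[0,\infty]$ with the following properties.*

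1. *For $0\le N\le T$, we have $v\ge c$ and $g\le C$.*
2. *After $T$, the ray is either captured or recedes. A captured ray has $v\ge c$ and $g\le Ce^{-c(N-T)}$ for all $N\ge T$. A receding ray has $\mu\le-1/2$ and $g\le C$.*
3. *For each $z>0$, $T$ is bounded on $|Z-3\sqrt3|\ge z$ as $\tau\to0$.*
4. *The set $\{Z:T>N\}$ has measure at most $Ce^{-cN}$.*

*Proof.* Without its error terms, the $(v,\mu)$ system has a saddle at $v=\mu=a=\sqrt{2/3}$. Put

$$
v-a=z_1+z_2,\qquad \mu-a=(1+\sqrt2)z_1+(1-\sqrt2)z_2 .
$$

The linearised equations are $dz_1/dN=z_1/\sqrt3$ and $dz_2/dN=-z_2/\sqrt3$. Fix a small absolute constant $h$. When the errors are small, a ray can leave the box $|z_1|\le h$, $|z_2|\le h/2$ only through $z_1=\pm h$. These faces lie in

$$
A_\pm=\{\pm(v-a)\ge h/2,\ \ \pm(\mu-a)\ge h\}.
$$

The signs in (12) on the edges of $A_\pm$ show that both sets are invariant as $N$ increases. In $A_+$ we have $d\ln g/dN\le-c$. In $A_-$ we have $d\zeta/dN\le-c$. So a ray entering $A_-$ reaches $\mu=-1/2$ after a bounded interval, during which $v$ drops by at most a bounded factor. The condition $\mu\le-1/2$ is also invariant.

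Let $T$ be the first $N\ge0$ at which the ray lies in $A_+$ or has $\mu\le-1/2$. The Schwarzschild ray tends to $(v,\mu)=(1,1)$ if $Z<3\sqrt3$, and to $(0,-1)$ if $Z>3\sqrt3$. If $Z=3\sqrt3$, it tends to the saddle. Convergence on bounded intervals proves statement 3. Together with the box, it also gives $v\ge c$ up to $T$.

By (11), $E$ does not decrease with $N$ while $\mu\ge0$. Once $\mu<0$, we have $\Gamma-v\mu\ge1/2$, and $R$ grows exponentially after a bounded interval. Then $\int R^{1-p}dN$ is bounded, so $E\ge c$. Thus $g\le C$ throughout. This proves statements 1 and 2.

For statement 4 it suffices to consider $Z$ near $3\sqrt3$. Null geodesics project to timelike geodesics of the two-dimensional metric

$$
\gamma=R^{-2}\big(-dt^2+R'^2dr^2/\Gamma^2\big).
$$

Their proper time is the angle $\phi$ swept out from infinity, and $d\phi/dN=\sqrt{1-\mu^2}$. The Gauss curvature of $\gamma$ is

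$$
R^2\big(\ddot R'/R'+\Box\ln R\big)=6m/R-1-8\pi R^2\rho ,
$$

where $\Box$ belongs to the $(t,r)$ part of (2).

With $w=1/R$, the metric $\gamma$ extends regularly to $w=0$, where it equals $2\,du\,dw$. All rays with a given $u$ start there from one point, with $(du/d\phi,dw/d\phi)=(-b/2,1/b)$. By the Gauss lemma, their variation with $b$ at fixed $\phi$ is normal to the ray. Its component $\xi$ along the unit normal satisfies

$$
\frac{d^2\xi}{d\phi^2}=\Big(\frac{6m}R-1-8\pi R^2\rho\Big)\xi,\qquad
\xi(0)=0,\qquad \frac{d\xi}{d\phi}(0)=\frac1b . \tag{17}
$$

The coefficient is bounded. By Lemma 3, the initial part $R\ge HM$ of the ray subtends an angle $O(1/H)$. Hence $b\xi$ and its derivative converge to their Schwarzschild values on bounded $\phi$-intervals.

On the critical Schwarzschild ray, $\chi=dw/d\phi$ is a positive solution of the same differential equation, and it decays like $e^{-\phi}$. So $\xi$ is a positive multiple of $\chi\int_0^\phi\chi^{-2}d\phi$, which is unbounded. We can therefore choose $\phi_1$ and a fixed interval of $Z$ around $3\sqrt3$ with the following property for small $\tau$. At $\phi_1$, all these rays lie inside the box and have $\xi\ge c/M$ and $d\xi/d\phi>0$.

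Consider the zone $9/4\le R/m\le5$. In it the coefficient in (17) exceeds $1/9$. So, while a ray stays in the zone,

$$
\xi\ge cM^{-1}e^{(\phi-\phi_1)/3}.
$$

In the comoving orthonormal frame of $\gamma$, the differential $d\ln(R/m)$ has components $(-v,\,1+o(1))$, by (7). Its value on any unit spacelike vector therefore has modulus at least $1-v-o(1)\ge c$. Hence

$$
|\partial_b\ln(R/m)|\ge cM^{-1}e^{(\phi-\phi_1)/3}
$$

in the zone.

Suppose that two rays with $b'<b''$ stay in the box from $\phi_1$ to $\phi$. They then satisfy $5/2\le R/m\le4$. As long as all the intermediate rays lie in the zone, $R/m$ is monotone in $b$, so they too satisfy $5/2\le R/m\le4$. By continuity, none of them leaves the zone.

Nor can an intermediate ray end at a finite angle. By (16) it exists for all $N$. If its angle stayed bounded, then $|\mu|\to1$, and the equation for $v$ would drive it out of the zone.

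Integrating in $b$ now gives $b''-b'\le CMe^{-(\phi-\phi_1)/3}$. In the box $d\phi/dN\ge1/2$, and $T$ exceeds the exit time from the box by at most a constant. Statement 4 follows. ∎

## 4 Luminosity function for the singular region

### 4.1 The general formula

The transfer equation [14] gives the luminosity at infinity as

$$
L(u)=2\pi\int_0^\infty I(u,b)\,b\,db,\qquad I(u,b)=\int g^4J(\rho)\,dt , \tag{18}
$$

where the second integral runs along the ray inside the cloud.

In Schwarzschild spacetime, a photon emitted by matter falling from rest at infinity escapes when $\mu>\mu_c(v)$. The value $\mu_c$ corresponds to the critical impact parameter. This cosine, and the fraction $Q$ of the emitted power that reaches infinity, are

$$
\mu_c=\frac{v+w_c}{1+vw_c},\qquad w_c=\big(\tfrac32v^2-1\big)\sqrt{1+3v^2},\qquad
Q(v)=\frac12\int_{\mu_c}^1(1-v\mu)\,d\mu . \tag{19}
$$

Note that $Q(0)=1$. For any fixed radius $R_*$, define

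$$
P(\tau)=4\pi\int_{2M}^{R_*}Q\big(\sqrt{2M/R}\,\big)\,J_\tau(R)\,R^2\,dR . \tag{20}
$$

Changing $R_*$ changes $P$ by a bounded amount.

**Theorem.** *Assume (H1)–(H3), and let $\tau=g_0(u-u_0)$. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all sufficiently small $\tau\ne0$ of either sign,*

$$
|L(u)-g_0^2P(\tau)|\le\epsilon P(\tau)+C_\epsilon . \tag{21}
$$

*Thus, on either side of the Cauchy horizon, $L\sim g_0^2P$ if $P$ diverges, and $L$ is bounded if $P$ is bounded.*

*Proof.* We compare the cloud with a stationary source in Schwarzschild spacetime of mass $M$, which is flat if $\tau<0$. The source falls from rest at infinity and has emissivity $J_\tau(R)$ for $R\le R_*$. Let $I_0(B)$ be its intensity. On its rays,

$$
g=1-v\mu,\qquad B=\frac{R\sqrt{1-\mu^2}}{1-v\mu},\qquad \frac{dR}{dt}=\mu-v .
$$

Changing variables gives $g^4B\,dB\,dt=R^2(1-v\mu)\,d\mu\,dR$, and so

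$$
P=2\pi\int I_0(B)\,B\,dB .
$$

The estimates of Section 3 hold for these rays too, with $g_0=1$ and $\eta=0$. Since $b\,db=B\,dB/g_0^2$, we must compare $I$ with $g_0^4I_0$.

*Distant rays.* For $b\ge b_1$ both intensities are bounded, by Lemma 2 and (11). For $b\le b_1$, the parts of a ray with $R\ge c\delta$ or $t\le-\delta$ lie in a compact regular set. By (11) and Lemmas 3 and 4, they also contribute $O(1)$.

*Weak-field rays.* For $2KM\le B\le g_0b_1$, Lemma 3 shows that both $I/g_0^4$ and $I_0$ equal

$$
(1+O(\epsilon))\int_{B\cosh\zeta\le\delta}J_\tau(B\cosh\zeta)\,B\cosh\zeta\,d\zeta+O(1).
$$

The resulting error in $L$ is $O(\epsilon P)+O(1)$. This proves (21) for $\tau<0$.

*Strong-field rays.* Let $\tau>0$ and $Z\le2K$. The function $Q$ is bounded below for $R\ge3M$. So (9) and (20) give

$$
M^3J_\tau(M)\le CP,\qquad M^2\int_{HM}^{R_*}J_\tau\,dR\le CH^{-2}P\quad(H\ge3). \tag{22}
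$$

By Lemma 3, the leg $N\le0$ contributes at most $C\int_{10KM}^{R_*}J_\tau\,dR+O(1)$ to $I$. By (16) and Lemma 4, the interval $[0,T]$ and any captured leg together contribute at most $C(1+T)e^{C\eta T}MJ_\tau(M)$.

A receding leg starts at a time $t_1\ge\frac12\tau e^{-\eta T}$ and a radius comparable to $M(t_1)$. On it $|dt|\le3|dR|$, so $|t-t_1|\le3R$. By (9),

$$
J(\rho)\le CJ_{t_1}(R)\le Ce^{C\eta T}J_\tau(R).
$$

We integrate this over $R\ge ce^{-C\eta T}M$, using (9) below $3M$ and (22) above it. Adding all the contributions gives

$$
M^2I\le C(1+T)e^{C\eta T}P+O(M^2). \tag{23}
$$

Since $\eta\to0$, statement 4 of Lemma 4 shows that $(1+T)e^{C\eta T}$ is square integrable in $Z$, uniformly for small $\tau$. By the Cauchy–Schwarz inequality, the rays with $|Z-3\sqrt3|\le z$ contribute at most $C\sqrt z\,P+O(1)$ to $L$. The same holds for the comparison source.

On the remaining rays $T$ is bounded. Their parts with $|N|\ge N_1$ contribute at most $C_ze^{-cN_1}P+O(1)$. On a captured leg this follows from the decay of $g$. On the other legs it follows from (22), because $R/M$ grows exponentially with $|N|$.

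On $|N|\le N_1$, the ratio of the two integrands tends uniformly to $g_0^4$, by Section 3.4. Choose $z$ small, then $N_1$ large, and then $\tau$ small. The strong-field error is at most $\epsilon P+O(1)$. Rescaling $\epsilon$ gives (21). ∎

### 4.2 Power-law emissivity

Let $J=\kappa\rho^k$ with $k>0$. At fixed $\tau$, equation (5) gives $4\pi R^2\rho_0\,dR=dM(\sigma)$. Putting $\sigma=|\tau|y$, we obtain

$$
P=\frac\kappa\beta(6\pi)^{1-k}M(|\tau|)\,|\tau|^{2-2k}
\int Q\,y^{1/\beta-1}\big[(y\mp1)\big((1+2\beta)y\mp1\big)\big]^{1-k}dy . \tag{24}
$$

The upper signs apply for $\tau>0$. The upper limit is of order $1/|\tau|$. The lower limit is $0$ for $\tau<0$, and $1+(\frac43+o(1))M/\tau$ for $\tau>0$. At fixed $y$, $Q\to1$. Define

$$
k_1=1+\frac3{2n}.
$$

The range of large $y$ contributes a bounded amount to $P$ if $k<k_1$, and an amount comparable to $\ln(1/|\tau|)$ if $k=k_1$. If $k>k_1$, the integral converges at infinity. For $\tau>0$, it converges at $y=1$ exactly when $k<2$. There are three kinds of power-law divergence.

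**(a)** Suppose $k>k_1$, and either $\tau<0$ or $k<2$. By dominated convergence, $P$ is asymptotic to a constant times $|\tau|^{2(k_1-k)}$. The constant is given by (24) with $Q=1$, integrated over $(0,\infty)$ for $\tau<0$ and over $(1,\infty)$ for $\tau>0$.

**(b)** Suppose $\tau>0$, $k=2$ and $n>3/2$. The logarithm from the lower limit dominates. With $\dot M=M/(\beta\tau)$,

$$
P\sim\frac{\kappa\dot M^2}{12\pi M}\ln\frac\tau M . \tag{25}
$$

**(c)** Suppose $\tau>0$ and $k>2$. At fixed $v=\sqrt{2M/R}$ we have $\rho_0\sim\dot Mv^3/(16\pi M^2)$, and these two quantities are comparable throughout $y\le2$. By dominated convergence, this range contributes

$$
(1+o(1))\,64\pi\kappa M^3\Big(\frac{\dot M}{16\pi M^2}\Big)^k\int_0^1Q(v)\,v^{3k-7}dv
\ \asymp\ \tau^{[9-k(n+3)]/n}. \tag{26}
$$

This exponent is less than $2(k_1-k)$, by $(3-n)(k-2)/n$. So (26) is the leading term of $P$ whenever it diverges.

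The exponent in (a) exceeds $-1$ for $k\le2$. For $k>2$, integrability in $\tau$ is decided by (26). We have proved the following.

**Corollary.** *Under (H1)–(H3), with $J=\kappa\rho^k$, the energy received in a small interval around $u_0$ is finite if and only if*

$$
k<\frac{n+9}{n+3}.
$$

*For generic smooth data, $n=2$, the threshold is $11/5$, and the luminosity has the following orders as $x=|u-u_0|\to0$.*

| Exponent | Before the Cauchy horizon | After the Cauchy horizon |
|---|---|---|
| $k<7/4$ | bounded | bounded |
| $k=7/4$ | $\ln(1/x)$ | $\ln(1/x)$ |
| $7/4<k<2$ | $x^{7/2-2k}$ | $x^{7/2-2k}$ |
| $k=2$ | $x^{-1/2}$ | $x^{-1/2}\ln(1/x)$ |
| $k>2$ | $x^{7/2-2k}$ | $x^{(9-5k)/2}$ |

For $n=k=2$, write $M(t)=\alpha t^{3/2}$. The integral required in (a) is

$$
\int_0^\infty\frac{y^{1/2}\,dy}{(1+y)(1+7y/3)}=\frac{3\pi}{7+\sqrt{21}} .
$$

Together with (25), this proves (1).

Emission from outside any fixed neighbourhood of the singular point gives a bounded luminosity near $u_0$. The corollary therefore gives a sharp form of the energy statement in [2]. Below the threshold, the energy received near $u_0$ from a neighbourhood of the singular point tends to zero as the neighbourhood shrinks. At or above the threshold, it is infinite for every neighbourhood.

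The singular geodesics themselves take part in this emission. A captured ray has $t\to0$, $R\to0$ and $g\to0$ as $N\to\infty$, so it starts at the singularity with infinite redshift. For small $\tau>0$, all rays with $Z\le5$ are captured, and they contribute at least $cM^3J_\tau(M)$ to $L$. When (26) diverges, this is a fixed positive fraction of the total. The light is acquired along the way, at radii comparable to $M$.

### 4.3 Covered singularities

Suppose instead that the event horizon forms at the centre before the singularity does. The visible part of the cloud then has compact regular closure. The density and $b$ are bounded, and so is $g$, by (11). Equation (18) shows that $L$ is bounded for all $u$, whatever the value of $k$.

This applies to the example presented as globally visible in Section 4 of the arXiv version of [9]. Its parameters are

$$
f=0,\qquad 2m=10^{-2}r^3-1.5\times10^{-4}r^5,\qquad r_b\approx6.06 .
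$$

For $f=0$ we have exactly $s=4m/(3v^3)$ and $R'=v\big(t_s'+m's/(2m)\big)$. Along an outgoing radial ray, therefore,

$$
\frac{ds}{dm}=(1-v)\frac{dt_s}{dm}-\frac2{3v^2}.
$$

Since $v^2(1-v)\le4/27$, this is non-positive wherever $dt_s/dm\le9/2$. For these data,

$$
\frac{dt_s}{dm}=\frac{20}{3r\,(1-r^2/40)\,(1-3r^2/200)^{3/2}} .
$$

The denominator is log-concave on $[2,4]$, and the values of $dt_s/dm$ at the two endpoints are below $4.2$. So $s$ does not increase along an outgoing radial ray in this interval.

A ray crossing $r=2$ at $t\ge0$ has $s\le t_s(2)<0.21$. To be untrapped at $r=4$, it would need $s>4m(4)/3>0.32$. The Cauchy horizon is therefore trapped inside the cloud, and this example cannot show the divergence (1).

## 5 Conclusions

The divergent part of the light curve near a globally naked dust singularity is given by (20) and (21). It depends on the cloud only through the central mass law $M(t)$ and the single number $g_0$. For generic smooth collapse, any emissivity exponent $k\ge7/4$ produces an unbounded flash, which a covered singularity cannot produce. For two-body emission, the ratio of the two sides of the flash is independent of the data to leading order:

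$$
\frac{L(u_0+x)}{L(u_0-x)}\sim\frac{7+\sqrt{21}}{8\pi}\,\ln\frac1x .
$$

The finiteness of the energy is decided after the Cauchy horizon. For $n=2$ and $11/5\le k<9/4$, the energy received before $u_0$ is finite, while that received just after $u_0$ is infinite. The infinite redshift found in [2] removes the contribution of a bounded source at the singularity, but it does not bound the energy radiated by the surrounding matter.

These results concern test radiation in a transparent cloud. Beyond the Cauchy horizon we have used the TBL continuation, with no additional emission from the singularity itself. In real matter, absorption, depletion of the emitters [12] or pressure would be expected to cut off the flash, and an infinite radiated energy shows that the test-field approximation must fail. Those effects, and the borderline case $n=3$, are not treated here.
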